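\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uH}{\underline{H}}

\begin{document}

\title{Strong transience and local limit theorems for Lamperti chains with unbounded increments}
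\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For transient Markov chains on the half-line whose drift at $x$ is asymptotic to $c/x$, we find the tail asymptotics of return times and last exit times, and we prove a local limit theorem for the probability of being at a fixed state, uniformly in the starting point. The increments may be unbounded, and no rate of convergence is assumed for their first two moments. This sharpens the classification of strong transience due to Lo, Menshikov and Wade, decides the boundary case that they left open, and gives a necessary and sufficient condition in their problem on branching processes with migration. The proofs combine recursions over doubling time scales with a coupling of chains started at nearby points.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Some transient Markov chains leave their starting point for good much sooner than others. Following Port~\cite{port} and Takeuchi~\cite{takeuchi}, one can measure this by asking for which $\beta>0$ the first return time $\tau$ satisfies $\Exp[\tau^\beta \mid \tau<\infty]<\infty$; the chain is then called \emph{$\beta$-strong transient}. For simple random walk in dimension $k\geq3$, the local limit theorem shows that the condition is $k>2\beta+2$.

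Lo, Menshikov and Wade~\cite{lmw} considered chains on $\ZP:=\{0,1,2,\ldots\}$ of Lamperti type~\cite{lamp1,lamp2}, whose increment at $x$ has mean about $c/x$ and second moment about $s^2$. Assuming bounded increments, uniform irreducibility, and logarithmic rates of convergence for the two moments, they showed that $\beta$-strong transience holds when $2c>(2\beta+1)s^2$ and fails when $2c<(2\beta+1)s^2$. They left open the case of equality, the case of unbounded increments, the order of decay of the probability of being at~$0$ at time~$n$, and the corresponding classification for critical branching processes with migration. We address all four questions, and go beyond moments to the asymptotics of $\Pr(n\leq\tau<\infty)$ and $\Pr(\tau=n)$.

\section{Return times and last exit times}
\label{sec:notation}

We first fix notation and recall the general facts that we need. Our basic assumption is the following.

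\begin{description}
\item[(M)] The set $S\subset\RP:=[0,\infty)$ is unbounded, contains $0$, and has finitely many points in each bounded interval. The process $X=(X_n;n\in\ZP)$ is a Markov chain on $S$ with irreducible transition matrix~$P$.
\end{description}

We write $\Pr_x$, $\Exp_x$ for the chain started at $x$, and $P^n\phi(x):=\Exp_x\phi(X_n)$. Fix a state $y\in S$ throughout, and set
\[ \tau:=\inf\{n\geq1:X_n=y\},\qquad \lambda:=\sup\{n\geq1:X_n=y\},\qquad u_n(x):=\Pr_x(X_n=y), \]
with $\inf\emptyset:=\infty$ and $\sup\emptyset:=0$. The next result is Lemma~2.2 of~\cite{lmw}.

\begin{lemma}
\label{lem:equivalence}
Let $X$ be a transient, irreducible Markov chain on a countable set, and let $\beta>0$. If one of
\[ \Exp_x[\tau^\beta\1{\tau<\infty}],\qquad \Exp_x[\lambda^\beta],\qquad \sum_{n\geq1}n^\beta u_n(x) \]
is finite for one choice of $x=y$, then all three are finite for all $x$ and $y$.
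\end{lemma}

When these quantities are finite, $X$ is $\beta$-strong transient. Define the return probability and its monotone envelopes by
\[ h(x):=\Pr_x(X_n=y\text{ for some }n\geq0),\qquad H(r):=\sup_{x\geq r}h(x),\qquad \uH(r):=\min_{x\leq r}h(x), \]
where $x$ ranges over $S$. All three are positive, and $Ph\leq h$. For a transient chain put $G:=1/\Pr_y(\tau=\infty)$. By the Markov property, for $n\geq1$,
\begin{equation}
\label{eq:identities}
\Pr_x(\lambda=n)=\frac{u_n(x)}{G},\qquad \Pr_x(\lambda\geq n)=P^nh(x)=\frac1G\sum_{k\geq n}u_k(x).
\end{equation}
The sequences $\Phi_n:=\sup_xP^nh(x)$ and $M_n:=\sup_xu_n(x)$ are non-increasing. Finally, let $d$ be the period of $X$, and call $(x,n)$ \emph{admissible} if $P^n(x,\cdot)$ is carried by the cyclic class of~$y$. Otherwise $u_n(x)=0$.

\section{Lamperti processes}
\label{sec:results}

Write $\mu_k(x):=\Exp_x[(X_1-x)^k]$ for $k\in\{1,2\}$. The next two assumptions are in force in all our results.

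\begin{description}
\item[(P)] For some $p>2$, $\sup_{x\in S}\Exp_x[|X_1-x|^p]<\infty$.
\item[(L)] As $x\to\infty$, $x\mu_1(x)\to c$ and $\mu_2(x)\to s^2$, where $s>0$ and $s^2<2c<\infty$.
\end{description}

Set
\[ \gamma:=\frac{2c-s^2}{s^2},\qquad \alpha:=\frac\gamma2,\qquad \kappa(x):=\bigl(2x\mu_1(x)-(1+\gamma)\mu_2(x)\bigr)\log x . \]
The function $\kappa$ measures the error in~(L). With unbounded increments the chain may return in one large jump, and this is controlled by
\[ q(r):=\sup_{x\geq r}\Pr_x(X_1<x/2). \]
The following condition makes such returns negligible. It holds, for instance, if the negative parts of the increments have uniformly bounded moments of some order greater than $2+\gamma$.

\begin{description}
\item[(J)] For some $\gamma'>\gamma$, $q(r)=O(r^{-2-\gamma'})$ as $r\to\infty$.
\end{description}

Our first result is the classification of strong transience. It needs no uniform form of irreducibility.

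\begin{theorem}
\label{thm:classification}
Assume \textup{(M)}, \textup{(P)} and \textup{(L)}, and let $\beta>0$. Then $X$ is transient, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $2c<(2\beta+1)s^2$, then $X$ is not $\beta$-strong transient.
\item If $2c>(2\beta+1)s^2$ and $\int_1^\infty r^{2\beta+1}q(r)\ud r<\infty$, then $X$ is $\beta$-strong transient.
\item Let $2c=(2\beta+1)s^2$. If $\limsup_{x\to\infty}\kappa(x)<s^2$, then $X$ is not $\beta$-strong transient. If $\liminf_{x\to\infty}\kappa(x)>s^2$ and \textup{(J)} holds, then $X$ is $\beta$-strong transient.
\end{enumerate}
\end{theorem}

For exact asymptotics we need chains started at nearby points to have a chance of reaching a common state. We use an overlap condition and an aperiodic version of it.

\begin{description}
\item[(O)] For each $K<\infty$ there are $m\in\N$ and $\eps_0>0$ such that, whenever $x,x'\in S$ and $|x-x'|\leq K$, some $j,j'\in\{0,\ldots,m\}$ satisfy
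\[ \sum_{z\in S}\min\bigl\{P^j(x,z),P^{j'}(x',z)\bigr\}\geq\eps_0 . \]
\item[(A)] Condition (O) holds, and one can take $j=j'$ whenever $x$ and $x'$ are in the same cyclic class.
\end{description}

Our main result is stated in terms of
\[ r_n:=s\sqrt{2n},\qquad v_n:=\frac{H(r_n)}{\Gamma(\alpha)\,n}. \]

\begin{theorem}
\label{thm:local}
Assume \textup{(M)}, \textup{(P)}, \textup{(L)}, \textup{(J)} and \textup{(O)}. Then $H$ is regularly varying with index $-\gamma$, and the following hold as $n\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $x\in S$,
\[ \Pr_x(\lambda\geq n)\sim\frac{H(r_n)}{\Gamma(1+\alpha)},\qquad \frac{\Pr_x(n\leq\tau<\infty)}{H(r_n)}\to\frac{\Pr_x(\tau=\infty)}{\Gamma(1+\alpha)}. \]
In particular, $X$ is $\beta$-strong transient if and only if $\int_1^\infty r^{2\beta-1}H(r)\ud r<\infty$.
\item We have $\sup_x\Pr_x(X_n=y)=O(v_n)$. For each $x\in S$, the ratio $\Pr_x(X_n=y)/v_n$ is bounded away from $0$ over all large $n$ with $(x,n)$ admissible.
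\item If \textup{(A)} holds, then, uniformly over all $x$ with $(x,n)$ admissible,
\begin{equation}
\label{eq:llt}
\Pr_x(X_n=y)=d\,G\,v_n\Bigl(\re^{-x^2/(2s^2n)}+o(1)\Bigr).
\end{equation}
Moreover, for each $x\in S$, along those $n$ with $(x,n)$ admissible,
\begin{equation}
\label{eq:local-tau}
\frac{\Pr_x(\lambda=n)}{v_n}\to d,\qquad \frac{\Pr_x(\tau=n)}{v_n}\to d\,\Pr_x(\tau=\infty).
\end{equation}
\end{enumerate}
If also $\kappa(x)=O(\log^{-\delta}x)$ for some $\delta>0$, then $r^\gamma H(r)$ has a limit in $(0,\infty)$.
\end{theorem}

For comparison, the hypotheses of Theorem~3.1 of~\cite{lmw} are as follows: $S=\ZP$; the increments are bounded by some $B\in\N$; there are $m,\eps$ with $\max_{1\leq n\leq m}P^n(x,x')\geq\eps>0$ whenever $|x-x'|\leq B$; and both limits in~(L) hold with error $o(1/\log x)$. Bounded increments give (P) and~(J), and the error bounds give $\kappa(x)\to0$. Joining $x$ to $x'$ through consecutive integers gives (O), with $j'=0$. Theorems~\ref{thm:classification} and~\ref{thm:local}(b) therefore answer the questions in Remarks~3.2(a) and~(b) of~\cite{lmw}.

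\begin{corollary}
Under the hypotheses of Theorem~3.1 of~\cite{lmw}, $X$ is $\beta$-strong transient if and only if $2c>(2\beta+1)s^2$. Moreover, as $n\to\infty$ along multiples of the period,
\[ \frac{\log\Pr_0(X_n=0)}{\log n}\to-\frac{2c+s^2}{2s^2}. \]
\end{corollary}

Under (L) alone the boundary case can go either way. Take an irreducible walk on $\ZP$ which, from all large $x$, moves to $x\pm1$ with probabilities
\[ \frac12\pm\Bigl(\frac{c}{2x}+\frac{k}{4x\log x}\Bigr),\qquad c>\frac12 . \]
Here $s=1$ and $\kappa(x)=k$ for large $x$. For $\beta=c-\frac12$, the walk is $\beta$-strong transient when $k>1$ but not when $k<1$.

The proofs are arranged as follows. Unlike~\cite{lmw}, we do not condition the chain to return, so we need no estimate on the increments of~$h$. Instead, Section~\ref{sec:lyapunov} bounds $\Phi_{2n}$ by a value of $H$ plus a small multiple of $\Phi_n$, which leads to Theorem~\ref{thm:classification}. Section~\ref{sec:coupling} couples two chains started within distance $\eps r$ of each other above level~$r$. The coupling is used twice.
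\begin{itemize}
\item In Section~\ref{sec:regular} it shows that $h$ is nearly constant on $[r,(1+\eps)r]$, which yields regular variation.
\item In Section~\ref{sec:local} it compares $u_n$ with $u_{n+k}$ for $k\leq\eps n$. This turns estimates for sums of the $u_n$ into estimates for single terms, and yields Theorem~\ref{thm:local}.
\end{itemize}
Section~\ref{sec:discussion} gives applications to multidimensional walks and to branching processes, and Appendix~\ref{sec:appendix} proves a uniform version of Lamperti's limit theorem.

\begin{remarks}
\begin{enumerate}[label=(\alph*),wide]
\item Some condition on $q$ is needed in Theorem~\ref{thm:classification}(b). For the chains in Section~\ref{sec:branching}, the stated one is necessary. Likewise, (A) cannot be dropped from Theorem~\ref{thm:local}(c): a walk with steps $\pm1$ that may pause only at $y=0$ has $d=1$, but $\Pr_0(\tau=n)=0$ for all odd $n\geq3$. We do not obtain exact asymptotics when (J) fails.
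\item The closest local results are those of Alexander~\cite{alexander}, for recurrent walks with steps~$\pm1$. A transient walk of that kind, conditioned to return, is again such a walk, so the interest of Theorem~\ref{thm:local} lies outside the nearest-neighbour case. Tail asymptotics as in part~(a) were proved by Kosygina and Zerner~\cite{kz} for a class of branching processes; see Remark~\ref{rem:branching}.
\item The monograph of Denisov, Korshunov and Wachtel~\cite{dkw} allows unbounded increments. It treats return-time tails for recurrent chains and, for transient chains, down-crossing probabilities (Chapter~3) and weak limits and renewal measures (Chapter~4). Our preliminary Lemmas~\ref{lem:occupation}--\ref{lem:h-bounds} and~\ref{lem:laplace} are variants of estimates found there and in~\cite{lamp2,lmw,mpw}, proved here under our hypotheses and with the uniformity that we need. Under the hypotheses of~\cite{lmw}, regular variation of $h$ is Corollary~5.2 of that paper.
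\item Deducing a local limit theorem from weak convergence and equicontinuity is an established strategy; see~\cite{bh,ch} for reversible walks on graphs. The use of a concave function of the distance to control a coupling is also classical; see e.g.~\cite{cl}. The passage from $u_n$ to the law of $\tau$ is an elementary case of the theory in~\cite{cnw}, and was carried out for transient random walks in~\cite{dk}.
\end{enumerate}
\end{remarks}

\section{Lyapunov functions and the classification}
\label{sec:lyapunov}

From now on we assume (M), (P) and (L), with $p\in(2,3]$, as we may. The letters $b$ and $C$ denote positive constants whose values may change. They do not depend on $x$, $r$, $n$, $\eps$ or $\delta$ unless this is indicated. Note that $\mu_2$ is bounded and $|\mu_1(x)|\leq C/(1+x)$.

\begin{lemma}
\label{lem:occupation}
The chain is transient, so $X_n\to\infty$ a.s. For all $x\in S$, $r\geq1$ and $n\geq1$,
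\begin{align}
\Exp_x\sum_{k\geq0}\1{X_k\leq r}&\leq Cr^2, \label{eq:occupation}\\
\Exp_x\max_{k\leq n}|X_k-x|&\leq C\sqrt n. \label{eq:maximal}
\end{align}
\end{lemma}

\begin{proof}
Fix $0<a<\min\{\gamma,p-2\}$, and let $\rho=\rho(x):=(r^2+x^2)^{1/2}$ and $V:=\rho^{-a}\leq1$. Then $V'=-ax\rho^{-a-2}$, $V''\leq a(a+1)\rho^{-a-2}$, and $|V^{(k)}|\leq C\rho^{-k}$ for $k\leq3$. Treating $|z|\leq\rho/2$ and $|z|>\rho/2$ separately, we see that $V(x+z)$ differs from its second-order Taylor polynomial at $x$ by at most $C|z/\rho|^p$. Hence
\[ PV(x)-V(x)\leq-\frac a2\rho^{-a-2}\bigl(2x\mu_1(x)-(a+1)\mu_2(x)\bigr)+C\rho^{-p}. \]
The bracket tends to $(\gamma-a)s^2>0$, and $p>a+2$. So there is $x_0$, independent of $r$, with
\begin{equation}
\label{eq:V-drift}
PV(x)-V(x)\leq-b\rho^{-a-2}+Cr^{-a-2}\1{x<x_0}.
\end{equation}
By optional stopping, the chain started at $x>x_0$ enters $[0,x_0)$ with probability at most $V(x)/V(x_0)<1$, so it is transient. The expected time spent in the finite set $S\cap[0,x_0)$ is then bounded uniformly in the starting point. Summing~\eqref{eq:V-drift} along the chain gives $\Exp_x\sum_k\rho(X_k)^{-a-2}\leq Cr^{-a}$, and~\eqref{eq:occupation} follows.

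For~\eqref{eq:maximal}, use the Doob decomposition of $X$. The martingale part is handled by the $L^2$ maximal inequality. For the drift, split $(1,\sqrt n]$ into dyadic intervals and use~\eqref{eq:occupation}:
\[ \Exp_x\sum_{k<n}\frac1{1+X_k}\leq\sqrt n+C\sum_{i\geq0:\,2^i\leq\sqrt n}2^{-i}4^i\leq C\sqrt n. \qedhere \]
\end{proof}

Call a step with $X_{n+1}<X_n/2$ a \emph{fall}, and let
\[ Q(r):=\sup_x\Pr_x(X\text{ ever falls from a state in }[r,\infty)). \]
A step \emph{skips} an interval if its endpoints lie strictly on opposite sides of it.

\begin{lemma}
\label{lem:jumps}
For $r\geq1$, we have $Q(r)\leq C\int_{r/2}^\infty tq(t)\ud t$. For $\eps\in(0,1]$, the probability that $X$ ever skips $[r,(1+\eps)r]$ is at most $C\eps^{-p}r^{2-p}$, whatever the starting point.
\end{lemma}

\begin{proof}
By~\eqref{eq:occupation}, the expected number of falls from $[2^kr,2^{k+1}r)$ is at most $C(2^kr)^2q(2^kr)$. Sum over $k\geq0$, using monotonicity of~$q$. A step from $z$ that skips the interval has size at least $\frac\eps2\max\{z,r\}$, so its probability is at most $C\eps^{-p}\max\{z,r\}^{-p}$. Sum in the same way.
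\end{proof}

We use the usual Lyapunov functions for Lamperti processes (see~\cite{lmw,mpw}), but kill the chain when it falls. For $a>0$ and $\nu\geq0$ let $f_{a,\nu}(x):=x^{-a}\log^{-\nu}x$ for $x\geq\re$, extended as a constant to $[0,\re]$. Write
\[ \cD f(x):=\Exp_x[f(X_1)\1{X_1\geq x/2}]-f(x). \]

\begin{lemma}
\label{lem:drift}
As $x\to\infty$,
\begin{align}
\cD f_{a,0}(x)&=\frac{a}{2x^2}\bigl((a-\gamma)s^2+o(1)\bigr)f_{a,0}(x), \label{eq:drift-power}\\
\cD f_{\gamma,\nu}(x)&=\frac{\gamma+o(1)}{2x^2\log x}\bigl(\nu\mu_2(x)-\kappa(x)+O(1/\log x)\bigr)f_{\gamma,\nu}(x). \label{eq:drift-log}
\end{align}
\end{lemma}

\begin{proof}
Let $f=f_{a,\nu}$ and let $x$ be large. On $[x/2,\infty)$ we have $|f^{(k)}|\leq Cx^{-k}f(x)$ for $k\leq3$. So, for all $z\geq-x$, the quantity $f(x+z)\1{z\geq-x/2}$ differs from $f(x)+zf'(x)+\frac12z^2f''(x)$ by at most $Cf(x)|z/x|^p$. With $A:=a+\nu/\log x$ we have $f'=-Af/x$ and $f''=(A(A+1)+\nu\log^{-2}x)f/x^2$. Therefore
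\[ \cD f(x)=\frac{A}{2x^2}\bigl((A+1)\mu_2(x)-2x\mu_1(x)+O(\log^{-2}x)\bigr)f(x), \]
which gives both claims.
\end{proof}

Let $\eta_r:=\inf\{n\geq0:X_n\leq r\}$, and let $E_r$ be the event that $\eta_r<\infty$ and none of the first $\eta_r$ steps is a fall. If $X_0=x>r$, then $X_{\eta_r}\in[r/2,r]$ on $E_r$, and $\Pr_x(\{\eta_r<\infty\}\setminus E_r)\leq Q(r)$.

Let $f:\RP\to(0,\infty)$ be non-increasing with limit $0$. The process $f(X_{n\wedge\eta_r})$, replaced by $0$ once a fall has occurred in the first $n\wedge\eta_r$ steps, is bounded. It converges to $f(X_{\eta_r})$ on $E_r$ and to $0$ otherwise, and its drift until it is stopped or killed is $\cD f(X_n)$. Hence, for $x>r$,
\begin{align}
\Pr_x(E_r)&\leq f(x)/f(r) &&\text{if }\cD f\leq0\text{ on }(r,\infty); \label{eq:super}\\
\Exp_x[f(X_{\eta_r});E_r]&\geq f(x) &&\text{if }\cD f\geq0\text{ on }(r,\infty). \label{eq:sub}
\end{align}
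In the second case, $h(x)\geq\Exp_x[h(X_{\eta_r});E_r]$ gives
\begin{equation}
\label{eq:h-lower}
h(x)\geq f(x)\min_{z\in S\cap[r/2,r]}\frac{h(z)}{f(z)}.
\end{equation}

\begin{lemma}
\label{lem:h-bounds}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $a>\gamma$ there is $b>0$ with $\uH\geq bf_{a,0}$. If $\limsup_{x\to\infty}\kappa(x)<s^2$, then $\uH\geq bf_{\gamma,1}$.
\item If \textup{(J)} holds and $\liminf_{x\to\infty}\kappa(x)>s^2$, then $H\leq Cf_{\gamma,\nu}$ for some $\nu>1$.
\item If $0<2\beta<\gamma$ and $\int_1^\infty r^{2\beta+1}q(r)\ud r<\infty$, then $\int_1^\infty r^{2\beta-1}H(r)\ud r<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:drift} and~\eqref{eq:h-lower}, with $r$ large and fixed.

For (ii), choose $\nu>1$ with $\nu s^2<\liminf\kappa$, and let $f=f_{\gamma,\nu}$. By~\eqref{eq:drift-log} and~(J), there is $r\geq y$ such that $Pf-f\leq\cD f+Cq\leq0$ on $(r,\infty)$. By optional stopping, $h(x)\leq\Pr_x(\eta_r<\infty)\leq f(x)/\min_{[0,r]}f$.

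For (iii), fix $a\in(2\beta,\gamma)$ and then $\Lambda>2$ with $\Lambda^{2\beta}(2/\Lambda)^a\leq1/2$. For large $r$ and $x\geq\Lambda r$, by~\eqref{eq:drift-power} and~\eqref{eq:super},
\[ h(x)\leq\Pr_x(E_{2r})H(r)+Q(2r)\leq(2/\Lambda)^aH(r)+Q(r). \]
So $w_k:=\Lambda^{2\beta k}H(\Lambda^k)$ satisfies $w_{k+1}\leq\frac12w_k+C\Lambda^{2\beta k}Q(\Lambda^k)$ for large $k$. The last term is summable, by Lemma~\ref{lem:jumps} and Fubini's theorem. Thus $\sum_kw_k<\infty$, which is the claim.
\end{proof}

The next lemma converts these estimates in space into estimates in time.

\begin{lemma}
\label{lem:doubling}
For all $x\in S$, $n\geq1$ and $r\geq1$,
\[ \Pr_x(\lambda\geq n)\geq\tfrac12\uH(x+C\sqrt n),\qquad \Phi_{2n}\leq H(r)+\frac{Cr^2}{n}\Phi_n. \]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:identities}, \eqref{eq:maximal} and Markov's inequality. For the second, let $\sigma:=\inf\{k\geq0:X_k\geq r\}$. The strong Markov property at $\sigma$ gives $\Pr_x(\sigma\leq n,\lambda\geq2n)\leq H(r)$. The Markov property at $n$ gives $\Pr_x(\sigma>n,\lambda\geq2n)\leq\Pr_x(\sigma>n)\Phi_n$. Finally, $\Exp_x\sigma\leq Cr^2$ by~\eqref{eq:occupation}.
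\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Note that $2c-(2\beta+1)s^2=(\gamma-2\beta)s^2$. By Lemma~\ref{lem:equivalence} and the first bound in Lemma~\ref{lem:doubling}, $\beta$-strong transience implies $\int_1^\infty r^{2\beta-1}\uH(r)\ud r<\infty$. Lemma~\ref{lem:h-bounds}(i) now gives (a) and the first half of~(c).

In the remaining cases $\int_1^\infty r^{2\beta-1}H(r)\ud r<\infty$, by Lemma~\ref{lem:h-bounds}(ii) and~(iii). Take $r=\eps\sqrt n$ in Lemma~\ref{lem:doubling}, with $\eps$ so small that $2^\beta C\eps^2\leq1/2$. Then $w_k:=2^{\beta k}\Phi_{2^k}$ satisfies
\[ w_{k+1}\leq\tfrac12w_k+2^{\beta(k+1)}H(\eps2^{k/2}) \]
for large $k$. The last term is summable, so $\sum_kw_k<\infty$ and $\Exp_y[\lambda^\beta]<\infty$.
\end{proof}

\section{Coupling from nearby starting points}
\label{sec:coupling}

In the following result it is important that $m$ does not depend on $\delta$.

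\begin{proposition}
\label{prop:coupling}
Assume \textup{(O)}. There is $m\in\N$ such that, for each $\delta\in(0,1)$, there are $\eps\in(0,1)$ and $r_*<\infty$ with the following property. Let $r\geq r_*$ and $n\geq\delta r^2$, let $x,x'\in S$ satisfy $x\geq r$ and $|x-x'|\leq\eps r$, and let $\phi:S\to[0,1]$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P^n\phi(x)\leq\sum_{|j|\leq m}P^{n+j}\phi(x')+\delta$;
\item if $P\phi\leq\phi$, then $P^n\phi(x)\leq\phi(x')+\delta$;
\item if \textup{(A)} holds and $x,x'$ are in the same cyclic class, then $P^n\phi(x)\leq P^n\phi(x')+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Independent steps.} Let two particles at $z,z'\geq r/2$ each take one step of the chain, independently, so that their difference changes from $w=z-z'\neq0$ to $w+\Delta$. For large $r$ we have $|\Exp\Delta|\leq C/r$, $\Exp[\Delta^2]\geq s^2$ and $\Exp[|\Delta|^p]\leq C$. Since $|1+t|^{1/2}\leq1+t/2-t^2/8+C|t|^p$ for all $t\in\R$,
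\[ \Exp|w+\Delta|^{1/2}-|w|^{1/2}\leq|w|^{-3/2}\Bigl(\frac{C|w|}{r}-\frac{s^2}8+C|w|^{2-p}\Bigr). \]
We can therefore fix $K<\infty$ and $\rho\in(0,1/4]$ such that, for large $r$,
\begin{equation}
\label{eq:concave}
\Exp|w+\Delta|^{1/2}-|w|^{1/2}\leq-\frac{s^2}{16}r^{-3/2}\quad\text{if }K<|w|\leq\rho r.
\end{equation}
Let $m$ and $\eps_0$ be given by (O), or by (A) if it holds, for this $K$.

\emph{The construction.} Start the particles at $x,x'$ and move them in rounds. Suppose a round begins at $z,z'$. If $|z-z'|>K$, each particle takes one step, independently. If $|z-z'|\leq K$, the round is a \emph{trial}, which has two stages. First, with $j,j'$ as in (O) or~(A), the particles move according to a maximal coupling of $P^j(z,\cdot)$ and $P^{j'}(z',\cdot)$. The trial \emph{succeeds} if they arrive at the same state, which has probability at least~$\eps_0$. Second, they independently take $m-j$ and $m-j'$ further steps. Thus they have taken equally many steps at the end of every round.

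Let $Y_i,Y_i'$ be the positions after $i$ rounds. Let $I$ be the first $i$ for which round $i$ is a successful trial, or $|Y_i-Y_i'|>\rho r$, or $|Y_i-x|>r/4$. For $i<I$ both positions are at least $r/2$. Set
\[ V_i:=\bigl(A+|Y_i-Y_i'|^{1/2}\bigr)\1{\text{no success in rounds }1,\ldots,i}. \]
If round $i+1$ is a trial, then by~\eqref{eq:maximal} the conditional mean of $V_{i+1}$ is at most $(1-\eps_0)A+(K+C\sqrt m)^{1/2}$. Fix $A$ so large that this is at most $A-1$. Together with~\eqref{eq:concave}, this shows that $V_i$ has drift at most $-br^{-3/2}$ on $\{i<I\}$. Let $\eps\leq\rho$. For large $r$ we have $V_0\leq2(\eps r)^{1/2}$, so optional stopping gives
\[ \Exp I\leq C\eps^{1/2}r^2,\qquad \Exp V_I\leq2(\eps r)^{1/2}. \]

For $z\geq r/2$ and $k\leq m$, \eqref{eq:maximal} gives $\Exp_z|\mu_1(X_k)|\leq C/r+C\,\Pr_z(X_k<r/4)\leq C/r$. So, on $\{i<I\}$, the increment $Y_{i+1}-Y_i$ has conditional mean $O(1/r)$ and bounded conditional second moment. Hence $(Y_i-x)^2$ has drift at most $C$ there, and $\Exp[(Y_I-x)^2]\leq C\,\Exp I$.

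Let $N:=\lfloor\delta r^2/m\rfloor-1$, and let $E$ be the event that $I\leq N$ and round $I$ is a successful trial. By Markov's inequality, for large $r$,
\[ \Pr(E^{\mathrm c})\leq\Pr(I>N)+\Pr\bigl(V_I>(\rho r)^{1/2}\bigr)+\Pr(|Y_I-x|>r/4)\leq C\eps^{1/2}/\delta. \]
Choose $\eps$ so that this is at most $\delta$.

\emph{The comparison.} On $E$, let $Z$ be the common state in the successful trial, and let $T,T'$ be the total numbers of steps that the particles took to reach it. Then $T,T'\leq n-m$ and $|T-T'|\leq m$. We claim that, for $k\geq n-m$ and $\psi:S\to[0,1]$,
\begin{equation}
\label{eq:stopped}
P^k\psi(x)\geq\Exp[P^{k-T}\psi(Z);E],\qquad P^k\psi(x')\geq\Exp[P^{k-T'}\psi(Z);E].
\end{equation}
Count a round that is not a trial as one stage. At every stage, given the joint past, each particle moves according to a power of $P$ determined by that past. So, if $t$ denotes the number of steps that a particle has taken, $P^{k-t}\psi$ evaluated at its position is a non-negative martingale over the stages of the first $N$ rounds. Stopping at the first success proves~\eqref{eq:stopped}.

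The first inequality in~\eqref{eq:stopped}, with $k=n$ and $\psi=1-\phi$, gives
\[ P^n\phi(x)\leq\Exp[P^{n-T}\phi(Z);E]+\delta. \]
We bound the expectation by the second inequality, with $\psi=\phi$. For (i), split $E$ according to the value $j$ of $T'-T$ and take $k=n+j$. For (ii), note that $P^{n-T}\phi\leq P^{n-m-T'}\phi$, take $k=n-m$, and use $P^{n-m}\phi\leq\phi$. In case (iii) the particles start every round in the same cyclic class, so $T=T'$, and we take $k=n$.
\end{proof}

\section{Regular variation of return probabilities}
\label{sec:regular}

This section proves the assertions about $H$ in Theorem~\ref{thm:local}.

\begin{theorem}
\label{thm:regular}
Assume \textup{(J)} and \textup{(O)}. Then $H$ is regularly varying with index $-\gamma$, and $h(x)\sim H(x)$ as $x\to\infty$ in $S$. If $\kappa(x)=O(\log^{-\delta}x)$ for some $\delta>0$, then $r^\gamma H(r)$ has a limit in $(0,\infty)$.
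\end{theorem}

We begin with the probability of descending by a given factor.

\begin{lemma}
\label{lem:descent}
As $r\to\infty$, $\sup_{x>r}|\Pr_x(\eta_r<\infty)-(r/x)^\gamma|\to0$. Consequently, for fixed $\Lambda>1$,
\begin{equation}
\label{eq:lower-ratio}
\uH(\Lambda r)\geq(\Lambda^{-\gamma}+o(1))\uH(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<a<\gamma<a'$ and $\eps\in(0,1]$. For large $r$ and $x>r$, \eqref{eq:super}, \eqref{eq:sub} and Lemma~\ref{lem:jumps} give
\begin{align*}
\Pr_x(\eta_r<\infty)&\leq(r/x)^a+Q(r),\\
(r/x)^{a'}&\leq(1+\eps)^{a'}\Pr_x(\eta_r<\infty)+2^{a'}C\eps^{-p}r^{2-p}.
\end{align*}
In the second line we used that $X_{\eta_r}\geq r/(1+\eps)$ unless $X$ skips $[r/(1+\eps),r]$. Since $q(r)=O(r^{-p})$, we have $Q(r)\to0$. Let $r\to\infty$, and then $\eps\to0$ and $a,a'\to\gamma$, to get the first claim. The second follows from $h(x)\geq\Pr_x(\eta_r<\infty)\uH(r)$.
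\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By (J) and Lemmas~\ref{lem:jumps} and~\ref{lem:h-bounds}(i),
\begin{equation}
\label{eq:Q-small}
Q(r/2)=O(r^{-\gamma'})=o(\uH(2r)).
\end{equation}
Fix $\eps\in(0,1]$, let $r$ be large, and put $S_r:=S\cap[r,(1+\eps)r]$. From any $x\leq r$ the chain tends to infinity, so by Lemma~\ref{lem:jumps} it visits $S_r$ with probability $1-o(1)$. Thus $S_r$ is non-empty and
\begin{equation}
\label{eq:min}
\min_{S_r}h\leq(1+o(1))\uH(r).
\end{equation}
From $x\geq r$, the chain must enter $[0,(1+\eps)r]$ in order to reach $y$. It enters either in $S_r$, or in $[r/2,r)$ by skipping $[r,(1+\eps)r]$, or by a fall. So, uniformly in $x\geq r$,
\begin{equation}
\label{eq:max}
h(x)\leq\Pr_x(\eta_{(1+\eps)r}<\infty)\max_{S_r}h+o(1)H(r/2)+Q(r).
\end{equation}

Next we compare the maximum with the minimum. Let $\delta\in(0,1)$, take $\eps$ from Proposition~\ref{prop:coupling}, and set $n:=\lceil\delta r^2\rceil$ and $\phi:=\min\{1,h/H(r/4)\}$, so that $P\phi\leq\phi$. For $x,x'\in S_r$, stopping at $n\wedge\eta_{r/2}$ gives
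\begin{align*}
h(x)&\leq H(r/4)\bigl(P^n\phi(x)+\Pr_x(\eta_{r/2}\leq n)\bigr)+Q(r/2)\\
&\leq h(x')+C\delta^{1/2}H(r/4)+Q(r/2),
\end{align*}
by Proposition~\ref{prop:coupling}(ii) and~\eqref{eq:maximal}. With~\eqref{eq:Q-small}--\eqref{eq:max}, this yields
\[ H(r)\leq(1+o(1))\uH(r)+(C\delta^{1/2}+o(1))H(r/4). \]
By~\eqref{eq:lower-ratio}, the ratio $R:=H/\uH$ therefore satisfies
\[ R(r)\leq1+o(1)+(C\delta^{1/2}+o(1))R(r/4). \]
Now $R$ is bounded on bounded intervals. Taking $\delta$ small and iterating shows that $R$ is bounded, and then letting $\delta\to0$ gives $\limsup_{r\to\infty}R(r)\leq1$. Since $\uH\leq h\leq H$ on $S$, it follows that $h(x)\sim H(x)$.

Let $\Lambda>1$ and $0<\eps<\min\{1,\Lambda-1\}$. As $S_{\Lambda r}$ is non-empty, \eqref{eq:lower-ratio} gives
\[ H(\Lambda r)\geq\uH((1+\eps)\Lambda r)\geq\bigl((1+\eps)^{-\gamma}\Lambda^{-\gamma}+o(1)\bigr)H(r). \]
In particular $H(r/2)=O(H(r))$. Also $Q(r)=o(H(r))$, because $H(r)\geq\uH(2r)$. So~\eqref{eq:max} and Lemma~\ref{lem:descent} give $H(\Lambda r)\leq((1+\eps)^\gamma\Lambda^{-\gamma}+o(1))H(r)$. Letting $\eps\to0$ proves regular variation.

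Finally, suppose that $\kappa(x)=O(\log^{-\delta}x)$. Take $0<\nu<\min\{\delta,1\}$ and $f_\pm:=f_{\gamma,0}\pm\frac12f_{\gamma,\nu}$, both positive. By~\eqref{eq:drift-log},
\[ \cD f_\pm(x)\sim\pm\tfrac14\gamma\nu s^2x^{-2-\gamma}\log^{-1-\nu}x. \]
The argument for Lemma~\ref{lem:h-bounds}(ii), applied to $f_-$, shows that $x^\gamma h(x)$ is bounded. By~\eqref{eq:h-lower}, for every large $r$,
\[ \liminf_{x\to\infty}x^\gamma h(x)\geq\min_{z\in S\cap[r/2,r]}\frac{h(z)}{f_+(z)}>0. \]
By the uniform convergence theorem~\cite[Thm.~1.5.2]{bgt}, the minimum is asymptotic to $r^\gamma H(r)$. Hence $\liminf x^\gamma h(x)\geq\limsup r^\gamma H(r)\geq\limsup x^\gamma h(x)$. So $x^\gamma h(x)$ has a limit in $(0,\infty)$, which is shared by the minimum and thus by $r^\gamma H(r)$.
\end{proof}

\section{Local asymptotics}
\label{sec:local}

In this section we assume (J) and (O) and complete the proof of Theorem~\ref{thm:local}. By Theorem~\ref{thm:regular}, $H(r_n)$ and $v_n$ are regularly varying with indices $-\alpha$ and $-1-\alpha$. We need the following form of Lamperti's limit theorem, proved in Appendix~\ref{sec:appendix}.

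\begin{lemma}
\label{lem:laplace}
For each $t>0$, uniformly in $x\in S$, with $w=x^2/r_n^2$,
\[ \Exp_x\exp(-tX_n^2/r_n^2)=(1+t)^{-1-\alpha}\re^{-tw/(1+t)}+o(1),\quad\text{as }n\to\infty. \]
\end{lemma}

Taking $t=\eps^{-2}$ and using Markov's inequality, we get
\begin{equation}
\label{eq:small-ball}
\limsup_{n\to\infty}\sup_x\Pr_x(X_n\leq\eps r_n)\leq\re\,\eps^2.
\end{equation}
The coupling now gives regularity of $u_n$ in time. Let $m$ be as in Proposition~\ref{prop:coupling}.

\begin{lemma}
\label{lem:shift}
For each $\delta\in(0,1)$ there is $\eps\in(0,\delta)$ such that, for all large $n$, all $x\in S$ and all $0\leq k\leq\eps n$,
\begin{align}
u_n(x)&\leq\sum_{|j|\leq m}u_{n+k+j}(x)+\delta M_{\lfloor n/2\rfloor}, \label{eq:shift-up}\\
u_{n+k}(x)&\leq\sum_{|j|\leq m}u_{n+j}(x)+\delta M_{\lfloor n/2\rfloor}. \label{eq:shift-down}
\end{align}
If \textup{(A)} holds and $d$ divides $k$, then also $|u_n(x)-u_{n+k}(x)|\leq\delta M_{\lfloor n/2\rfloor}$.
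\end{lemma}

\begin{proof}
Write $n=n_1+n_2+n_3$ with $n_1=\lfloor n/4\rfloor$ and $n_3=\lfloor n/2\rfloor$, and let $\phi:=u_{n_3}/M_{n_3}$. For $i\in\{0,k\}$ and $|j|\leq m$,
\[ u_{n+i+j}(x)=M_{n_3}\Exp_x\bigl[P^{n_2+j}\phi(X_{n_1+i})\bigr]. \]
By~\eqref{eq:small-ball}, we can choose $\eps_1\in(0,1/2)$ so that $r:=\eps_1\sqrt n$ satisfies $\Pr_x(X_{n_1}<2r)\leq\delta/4$ for all $x$ and all large $n$. Note that $n_2\geq r^2$. Let $\eps_2$ be the constant that Proposition~\ref{prop:coupling} provides for $\delta/2$. By~\eqref{eq:maximal}, for $\eps$ small enough,
\[ \Pr_x(|X_{n_1+k}-X_{n_1}|>\eps_2r)\leq\frac{C\eps^{1/2}}{\eps_1\eps_2}\leq\frac\delta4. \]
So, outside an event of probability at most $\delta/2$, Proposition~\ref{prop:coupling} applies with time $n_2$ to the states $X_{n_1}$ and $X_{n_1+k}$, in either order. These states are in the same cyclic class if $d$ divides~$k$. Taking expectations in parts (i) and (iii) of the proposition proves the lemma.
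\end{proof}

\begin{lemma}
\label{lem:upper}
We have $\Phi_n=O(H(r_n))$ and $M_n=O(v_n)$.
\end{lemma}

\begin{proof}
Suppose that $a_n\geq0$ is non-increasing, $w_n>0$ is regularly varying with index $-\nu$, and $a_{2n}\leq O(w_n)+2^{-\nu-1}a_n$. Then $a_{2n}/w_{2n}\leq O(1)+\frac34a_n/w_n$ for large $n$. So $a_n=O(w_n)$ along powers of $2$, and hence for all $n$.

For $\Phi_n$, apply this to Lemma~\ref{lem:doubling} with $r=\eps\sqrt n$ and $\eps$ small. For $M_n$, use~\eqref{eq:shift-up} at time $2n$ with $\delta=2^{-2-\alpha}$, and average over $0\leq k\leq\eps n$. By~\eqref{eq:identities}, for large $n$,
\[ M_{2n}\leq\frac{(2m+1)G\,\Phi_n}{\eps n}+\delta M_n=O(v_n)+2^{-2-\alpha}M_n, \]
and the same observation applies.
\end{proof}

These bounds supply the uniform integrability needed to identify the tail of $\lambda$.

\begin{lemma}
\label{lem:tail}
Uniformly in $x\in S$, with $w=x^2/r_n^2$,
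\[ \frac{P^nh(x)}{H(r_n)}=\frac1{\Gamma(\alpha)}\int_1^\infty z^{-1-\alpha}\re^{-w/z}\ud z+o(1),\quad\text{as }n\to\infty. \]
\end{lemma}

\begin{proof}
It suffices to work along a subsequence, with starting points $x=x_n$ such that $x_n^2/r_n^2\to w\in[0,\infty]$. By Lemma~\ref{lem:laplace}, $X_n^2/r_n^2$ converges in law to some $Y\in(0,\infty]$ with $\Exp\re^{-tY}=(1+t)^{-1-\alpha}\re^{-tw/(1+t)}$; here $Y=\infty$ if $w=\infty$. By Theorem~\ref{thm:regular} and the uniform convergence theorem, $h(z)/H(r_n)-(z/r_n)^{-\gamma}\to0$ uniformly in $z\geq\eps r_n$. So, if $\eps^2$ is not an atom of $Y$,
\[ \frac{\Exp_x[h(X_n);X_n>\eps r_n]}{H(r_n)}\to\Exp[Y^{-\alpha};Y>\eps^2]. \]
The remaining part of $P^nh(x)$ is $\Pr_x(X_n\leq\eps r_n,\lambda\geq n)$. Let $k=\lceil\delta n\rceil$, and split this event according to whether $\lambda<n+k$. By Lemma~\ref{lem:upper} and~\eqref{eq:small-ball}, for large $n$ its probability is at most
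\[ kM_n+\Pr_x(X_n\leq\eps r_n)\Phi_k\leq C(\delta+\eps^2\delta^{-\alpha})H(r_n). \]
Letting $\eps\to0$ and then $\delta\to0$, we find that $P^nh(x)/H(r_n)$ tends to
\[ \Exp[Y^{-\alpha}]=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}(1+t)^{-1-\alpha}\re^{-tw/(1+t)}\ud t. \]
The substitution $z=1+1/t$ completes the proof.
\end{proof}

The last ingredient expresses the law of $\tau$ through the $u_n$. Fix $x\in S$, let $F_x(z):=\sum_{n\geq1}\Pr_x(\tau=n)z^n$, and let $e_j$ and $e_j'$ be the coefficients of $z^j$ in $1-F_y$ and $F_x(1-F_y)$, respectively. These sequences are absolutely summable, and
\begin{equation}
\label{eq:e-sum}
\sum_{j\geq0}(e_j-e_j')=\frac{\Pr_x(\tau=\infty)}{G}.
\end{equation}

\begin{lemma}
\label{lem:renewal}
We have
\[ \lim_{J\to\infty}\limsup_{n\to\infty}\frac1{v_n}\Bigl|\Pr_x(\tau=n)-\sum_{j=0}^J\bigl(e_ju_{n-j}(x)-e_j'u_{n-j}(y)\bigr)\Bigr|=0. \]
\end{lemma}

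\begin{proof}
Let $U_x(z):=\sum_{n\geq1}u_n(x)z^n$. The first-passage decomposition gives $U_x=F_x(1+U_y)$ and $(1+U_y)(1-F_y)=1$. Differentiating the first identity and using the second, we get $F_x'=(1-F_y)U_x'-F_x(1-F_y)U_y'$, that is,
\[ \Pr_x(\tau=n)=\sum_{j=0}^{n-1}\frac{n-j}{n}\bigl(e_ju_{n-j}(x)-e_j'u_{n-j}(y)\bigr). \]
The coefficients of $F_y$ are at most those of $U_y$, so $|e_j|\leq u_j(y)\leq M_j$ and $|e_j'|\leq u_j(x)\leq M_j$. Also $\sum_jM_j<\infty$, by Lemma~\ref{lem:upper}. Thus the terms with $J<j\leq n/2$ contribute at most $Cv_n\sum_{j>J}M_j$. Those with $j>n/2$ contribute at most $Cv_nn^{-1}\sum_{k\leq n}kM_k=o(v_n)$. For $j\leq J$, replacing $(n-j)/n$ by $1$ costs $o(v_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The statements about $H$ are in Theorem~\ref{thm:regular}.

(a) For fixed $x$ we have $x^2/r_n^2\to0$, so Lemma~\ref{lem:tail} gives the tail of $\lambda$. The integral test follows by Lemma~\ref{lem:equivalence}. For fixed $j\geq0$ and $z\in S$, \eqref{eq:identities} and Karamata's theorem show that, as $N\to\infty$,
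\[ \frac1G\sum_{n\geq N}u_{n-j}(z)\sim\frac{H(r_N)}{\Gamma(1+\alpha)}\sim\sum_{n\geq N}v_n. \]
Summing the estimate in Lemma~\ref{lem:renewal} over $n\geq N$, and using~\eqref{eq:e-sum}, gives the tail of~$\tau$.

(b) The upper bound is in Lemma~\ref{lem:upper}. Let $\delta\in(0,1)$, and take $\eps<\delta$ from Lemma~\ref{lem:shift}. Apply Lemma~\ref{lem:tail} at times $n$ and $n+\lceil\eps n\rceil$ and subtract. By~\eqref{eq:identities}, regular variation and a change of variable, uniformly in $x$,
\begin{align}
\frac1{\lceil\eps n\rceil}\sum_{0\leq k<\eps n}u_{n+k}(x)&=Gv_n\Bigl(\frac1\eps\int_1^{1+\eps}z^{-1-\alpha}\re^{-w/z}\ud z+o(1)\Bigr)\nonumber\\
&=Gv_n\bigl(\re^{-w}+O(\delta)+o(1)\bigr), \label{eq:average}
\end{align}
where $w=x^2/r_n^2$. The second line holds because the $z$-derivative of the integrand is bounded uniformly in $w\geq0$ and $z\geq1$.

Fix $x$, and average~\eqref{eq:shift-down} over $k$. For $\delta$ small, \eqref{eq:average} shows that $\sum_{|j|\leq m}u_{n+j}(x)\geq Gv_n/2$ for all large $n$. Choose $\ell>m$ such that $u_i(y)>0$ for all multiples $i$ of $d$ with $i\geq\ell-m$. For each large $n$ there is then $i\in[\ell-m,\ell+m]$ with $u_{n-i}(x)\geq bv_n$. If $(x,n)$ is admissible, $d$ must divide $i$, and $u_n(x)\geq u_{n-i}(x)u_i(y)$ gives the lower bound.

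(c) Let $(x,n)$ be admissible. In~\eqref{eq:average}, the terms with $k$ not divisible by $d$ vanish. The others equal $u_n(x)+O(\delta v_n)$, by Lemmas~\ref{lem:shift} and~\ref{lem:upper}. Hence, uniformly,
\[ u_n(x)=d\,G\,v_n\bigl(\re^{-w}+O(\delta)+o(1)\bigr). \]
Since $\delta$ is arbitrary, this proves~\eqref{eq:llt}, and~\eqref{eq:identities} gives the first limit in~\eqref{eq:local-tau}. If $e_j\neq0$, then $d$ divides $j$, so $(x,n-j)$ is admissible. If $e_j'\neq0$, then $(x,j)$ is admissible, and hence so is $(y,n-j)$. The second limit in~\eqref{eq:local-tau} therefore follows from~\eqref{eq:llt}, Lemma~\ref{lem:renewal} and~\eqref{eq:e-sum}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Multidimensional random walks}

The arguments of Section~\ref{sec:lyapunov} never use that distinct states are at distinct distances from the origin. So Theorem~\ref{thm:classification} holds for irreducible chains on $\Z^k$, if its hypotheses are imposed on the increments of $\|X_n\|$ as $\|x\|\to\infty$. The proof is the same, with each state replaced by its norm wherever it is used as a number.

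For example, consider an irreducible chain on $\Z^k$ with bounded increments $\Delta$ of mean zero, of the kind studied in~\cite{gmmw}. Write $\hat x:=x/\|x\|$, and suppose that $\Exp_x[\|\Delta\|^2]$ and $\Exp_x[(\hat x\cdot\Delta)^2]$ converge to $V$ and $U$ with errors $o(1/\log\|x\|)$, where $V>2U>0$. Since
\[ \|x+\Delta\|-\|x\|=\hat x\cdot\Delta+\frac{\|\Delta\|^2-(\hat x\cdot\Delta)^2}{2\|x\|}+O(\|x\|^{-2}), \]
we have $2c=V-U$, $s^2=U$ and $\kappa\to0$. The chain is thus $\beta$-strong transient if and only if $V>(2\beta+2)U$. Simple random walk has $V/U=k$, and we recover the criterion quoted in Section~\ref{sec:intro}.

\subsection{Critical branching processes with migration}
\label{sec:branching}

Let $\xi_{n,i}$ and $\zeta_n$ be mutually independent copies of random variables $\xi\in\ZP$ and $\zeta\in\Z$, respectively. Starting from $W_0=w_0\geq1$, define
\[ W_n:=\Bigl(\zeta_n+\sum_{i=1}^{W_{n-1}}\xi_{n,i}\Bigr)^+,\qquad \tau:=\inf\{n\geq1:W_n=0\}. \]
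Suppose that $\xi$ and $\zeta$ have finite moments of some order $p>2$, that $\xi$ has mean $1$ and variance $\sigma^2>0$, and that $\Exp\zeta=\theta$. Proposition~6.4 of~\cite{lmw} states that $X_n:=\sqrt{W_n}$ then satisfies (P) and, for some $\eps>0$,
\begin{equation}
\label{eq:bp}
\mu_1(x)=\frac{4\theta-\sigma^2}{8x}+O(x^{-1-\eps}),\qquad \mu_2(x)=\frac{\sigma^2}4+O(x^{-\eps}).
\end{equation}
Problem~6.6 of~\cite{lmw} asks for conditions under which the sign of $2\theta-(\beta+1)\sigma^2$ decides finiteness of $\Exp[\tau^\beta\mid\tau<\infty]$. The next result solves it in the transient case.

\begin{theorem}
\label{thm:branching}
In this setting, suppose that $2\theta>\sigma^2$ and $\Pr(\zeta\leq0)>0$. For $\beta>0$,
\[ \Exp[\tau^\beta\mid\tau<\infty]<\infty\quad\text{if and only if}\quad 2\theta>(\beta+1)\sigma^2\ \text{ and }\ \Exp[(\zeta^-)^{1+\beta}]<\infty. \]
If $\Exp[(\zeta^-)^a]<\infty$ for some $a>2\theta/\sigma^2$, then $n^{2\theta/\sigma^2}\Pr(\tau=n)$ has a limit in $(0,\infty)$.
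\end{theorem}

\begin{remark}
\label{rem:branching}
If $\Pr(\zeta\leq0)=0$, extinction is impossible. Kosygina and Zerner~\cite{kz} found the tail of the conditioned extinction time for geometric offspring and a bounded form of emigration. Without emigration, generating function methods apply; see Pakes~\cite{pakes} and Zubkov~\cite{zubkov}. Other particular migration mechanisms are surveyed in~\cite{yanev}, and life-periods under geometric emigration are studied in~\cite{carper}. Theorem~\ref{thm:branching} needs no special form for either distribution.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:branching}]
In this proof, subscripts on $\Pr$ and $\Exp$ give the value of $W_0$. Since $\xi$ has mean $1$ and is not constant, $\pi_0:=\Pr(\xi=0)>0$. For $w\leq w'$,
\begin{equation}
\label{eq:domination}
\Pr_{w'}(W_1=z)\geq\pi_0^{w'-w}\,\Pr_w(W_1=z),\quad\text{for all }z\in\ZP.
\end{equation}
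Hence every state leads to $0$ in one step. The set $\mathcal W$ of states accessible from $0$ is thus a closed, irreducible, aperiodic class. It is unbounded, because $\Pr(\xi\geq1)>0$ and $\Pr(\zeta\geq1)>0$. By~\eqref{eq:bp}, $X$ satisfies (M), (P) and (L) on $S:=\{\sqrt w:w\in\mathcal W\}$, with
\[ 1+\alpha=2\theta/\sigma^2,\qquad \kappa(x)=O(x^{-\eps}\log x). \]
Take $y=0$, and choose $w'\in\mathcal W$ with $w'\geq w_0$. By~\eqref{eq:domination}, the law of $(W_n;n\geq1)$ under $\Pr_{w_0}$ lies between positive multiples of its laws under $\Pr_0$ and $\Pr_{w'}$. So $W_1\in\mathcal W$ a.s.\ and $\Pr_{w_0}(\tau=\infty)>0$. Also, by Lemma~\ref{lem:equivalence}, the moment in question is finite if and only if $X$ is $\beta$-strong transient.

Let $\Sigma_w$ be a sum of $w$ independent copies of $\xi$. Since $\xi\geq0$, Chernoff's bound gives $\Pr(\Sigma_w<w/2)\leq\re^{-bw}$. A fall of $X$ from $\sqrt w$ means that $W_1<w/4$, so
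\begin{equation}
\label{eq:bp-q}
q(r)\leq\re^{-br^2}+\Pr(\zeta^->r^2/4).
\end{equation}
Thus $\Exp[(\zeta^-)^{1+\beta}]<\infty$ implies $\int_1^\infty r^{2\beta+1}q(r)\ud r<\infty$, and Theorem~\ref{thm:classification}(b) shows that the two conditions are sufficient. Parts (a) and (c) of that theorem show that the first is necessary.

For the second, note that $\Exp_0W_n\leq n\Exp[\zeta^+]$. So, with probability at least $1/2$, generation $n$ has at most $2n\Exp[\zeta^+]$ offspring. This event is independent of $\zeta_{n+1}$, whence
\[ \Pr_0(W_{n+1}=0)\geq\tfrac12\Pr\bigl(\zeta^-\geq2n\Exp[\zeta^+]\bigr),\quad\text{for }n\geq1. \]
By Lemma~\ref{lem:equivalence}, $\beta$-strong transience therefore forces $\Exp[(\zeta^-)^{1+\beta}]<\infty$.

For the final assertion, \eqref{eq:bp-q} gives $q(r)=O(r^{-2a})$ with $2a>2+\gamma$, so (J) holds. We verify (A) with $j=j'=1$. Let $\ell$ be the greatest common divisor of the support of $\xi$; this is its maximal span, since $\pi_0>0$. Gnedenko's local limit theorem~\cite[\S49]{gk} states that, as $w\to\infty$,
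\[ \sup_{k\in\ell\Z}\Bigl|\sqrt w\,\Pr(\Sigma_w=k)-\frac{\ell}{\sigma\sqrt{2\pi}}\re^{-(k-w)^2/(2\sigma^2w)}\Bigr|\to0. \]
Suppose that $|\sqrt w-\sqrt{w'}|\leq K$ and $w$ is large. Then $\Sigma_w$ and $\Sigma_{w'}$ both give mass at least $b_K/\sqrt w$ to every $k\in\ell\Z$ with $|k-w|\leq\sqrt w$, for some $b_K>0$. They can therefore be coupled to agree with probability bounded below. Using the same $\zeta$ for both, so can the next generations. For the finitely many remaining pairs $w,w'$, both states lead to $0$ in one step. This proves~(A).

Now write $\Pr_{w_0}(\tau=n)=\sum_{z\neq0}\Pr_{w_0}(W_1=z)\Pr_z(\tau=n-1)$ for $n\geq2$. Since $\Pr_z(\tau=n-1)\leq M_{n-1}=O(v_n)$, dominated convergence and~\eqref{eq:local-tau} give $\Pr_{w_0}(\tau=n)\sim\Pr_{w_0}(\tau=\infty)v_n$. By the last statement of Theorem~\ref{thm:local}, $n^{1+\alpha}v_n$ has a limit in $(0,\infty)$.
\end{proof}

\appendix
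\section{A uniform form of Lamperti's limit theorem}
\label{sec:appendix}

The proof below uses only (M), (P) and (L).

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Fix $t>0$; constants here may depend on $t$. For $0\leq k\leq n$ let
\[ b_k:=2s^2(k+n/t),\qquad \varphi_k(x):=(b_0/b_k)^{1+\alpha}\re^{-x^2/b_k}. \]
The claim is that $\sup_x|P^n\varphi_0(x)-\varphi_n(x)|\to0$. On $\R$ we have $|\varphi_k''|\leq C/n$ and $|\varphi_k'''|\leq Cn^{-3/2}$. So the second-order Taylor remainder for an increment $z$ is at most $C|z|^pn^{-p/2}$, and
\[ P\varphi_k(x)-\varphi_k(x)=\frac{\varphi_k(x)}{b_k}\Bigl(\frac{2x^2\mu_2(x)}{b_k}-2x\mu_1(x)-\mu_2(x)\Bigr)+O(n^{-p/2}). \]
Expanding in $k$ instead,
\[ \varphi_{k+1}(x)-\varphi_k(x)=\frac{\varphi_k(x)}{b_k}\Bigl(\frac{2x^2s^2}{b_k}-2s^2(1+\alpha)\Bigr)+O(n^{-2}). \]
Both error terms are uniform in $x$ and $k$. Now $2s^2(1+\alpha)=2c+s^2$, and $\varphi_k(x)(1+x^2/b_k)\leq1$. Hence (L) gives
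\[ |P\varphi_k(x)-\varphi_{k+1}(x)|\leq\frac{g(x)}n+Cn^{-p/2}, \]
where $g$ is bounded, does not depend on $k$ or $n$, and vanishes at infinity. By telescoping,
\[ |P^n\varphi_0(x)-\varphi_n(x)|\leq\frac1n\sum_{j<n}P^jg(x)+Cn^{1-p/2}\leq\sup_{z>r}g(z)+\frac{Cr^2}n+Cn^{1-p/2} \]
for every $r\geq1$, using~\eqref{eq:occupation}. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\end{document}
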